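\documentclass[11pt]{article}
\usepackage[top = 2 cm, bottom = 2 cm, left = 2.5 cm, right = 2 cm]{geometry}
\usepackage{cite, amssymb, amsmath}
\usepackage[colorlinks = true, linkcolor = blue, citecolor = red]{hyperref}

\begin{document}

\title{Optimal Bounds on Dark Energy from Entanglement with Mirror Universe}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}

We prove that sufficient entanglement between the members of a universe pair forces cosmic acceleration. We consider a minimally coupled scalar field of mass $m$ in a compact flat universe without vacuum energy. If its homogeneous mode has entanglement entropy $S$ with the mirror sector, then in every quantum state the semiclassical Friedmann equation contains a dark energy term that starts at a value of at least $m^2X^2/4$. Here $X \geq e^{S-1}/I$, and $I$ is the boundary action of the initial surface. For any mass, and any other matter obeying the dominant energy condition, the expansion speed subsequently grows by at least $3X^2/8 - O(\ln X)$ e-folds. The coefficients $1/4$ and $3/8$ are optimal, and the threshold $S = \ln I$ is optimal up to an additive constant. The derivation uses no ultraviolet cutoff, choice of horizon or slow-roll approximation. A similar bound holds with high probability for individual decohered histories and a broad class of potentials. The size of the dark energy still depends on $m$ and $S$, but its equation of state obeys a mass-independent constraint.

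\end{abstract}


The observed acceleration of the Universe raises two separate problems \cite{Weinberg:1988cp, Burgess:2013ara}. One has to explain why the zero-point energy of quantum fields does not dominate the expansion, and one has to identify the small positive energy density that remains. If the Universe is created together with a time-reversed partner \cite{Boyle:2018tzc, Robles-Perez:2019wll}, the first problem might be addressed by a cancellation between the two sectors \cite{Linde:1988ws}. It is then tempting to attribute the remainder to their quantum entanglement, which survives after they have ceased to interact.

This possibility was recently advocated by Gogberashvili and Tsiskaridze \cite{Source}, who support it with two estimates. The first follows \cite{Lee:2007zq}: a cutoff-dependent area-law entropy is converted into an energy, which is then spread over the horizon volume. The second follows \cite{Gogberashvili:2022ttz}: the integration constant in the Friedmann equation,
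\begin{equation} \label{Hubble}
H^2 = \frac{\rho_m}{3M^2} + C~,
\end{equation}
is set equal to $1/R_e^2$, where $R_e$ is the radius of the event horizon. This gives $C/H_0^2 \approx 1.08\,\Omega_{\rm DE}$. Here $\rho_m$ is the matter density, $M = (8\pi G)^{-1/2}$ and $\hbar = c = 1$. Other links between entanglement and acceleration were proposed in \cite{Robles-Perez:2011, Capozziello:2013, Kumar:2024nhe}. These arguments either assume a relation between entropy and energy or stop short of a closed equation for the expansion.

The horizon condition cannot by itself determine $C$. For $\rho_m > 0$ and $C > 0$, Eq. \eqref{Hubble} implies
\begin{equation} \label{R_e}
R_e = a\int_a^\infty \frac{da'}{a'^2 H(a')} < \frac{1}{\sqrt C}~,
\end{equation}
and $R_e \to 1/\sqrt C$ as matter dilutes (see also \cite{Davies:1988}). Thus $C = 1/R_e^2$ fails at every finite time, while it holds asymptotically for every positive $C$. The factor $1.08$ is the present value of $1/(CR_e^2)$, computed with the measured $\Omega_{\rm DE}$ as input.

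In this paper, we derive the dark energy term from the stress tensor of the entangled state, with a boundary condition on the initial surface in place of one on the horizon. The mechanism has three steps. Entanglement obliges the homogeneous mode of a scalar field to occupy a phase-space area of order $e^S$. The Friedmann constraint limits its extent in momentum, so that it must be spread in field amplitude. Hubble friction then preserves the associated potential energy until the expansion accelerates. We turn each step into an inequality that is valid for all states, includes the backreaction on the metric and has an optimal leading coefficient.

Several ingredients are known. Acceleration driven by a large scalar amplitude is the idea of chaotic inflation \cite{Linde:1983gd}, and the amplitude may be of quantum origin \cite{Finelli:1997, Ringeval:2010}. Dark energy from scalar fluctuations or zero modes on compact spaces was studied recently in \cite{Jimenez:2026, Negro:2026}. Closest to our method is the work of Bojowald et al. \cite{Bojowald:2020}, who treat the variance of a homogeneous inflaton as an additional classical field and note that the uncertainty relation pushes it to large initial values. Entanglement entropy has also been used to bound the duration of inflation from above \cite{Bao:2017, Brahma:2020}. What is new here, to our knowledge, is a lower bound on dark energy and on the amount of acceleration in terms of entanglement, together with the proof of its optimality.

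To specify the setting, let our Universe be homogeneous, isotropic and spatially flat, with compact sections of volume $V(t) \propto a^3(t)$, as in quantum creation with toroidal topology \cite{Zeldovich:1984}. As in \cite{Source}, $t = 0$ marks the onset of semiclassical evolution, and we label initial values by the index $i$. The initial surface, with $H_i > 0$, carries the dimensionless quantity
\begin{equation} \label{I}
I = M^2 \dot V(0) = 3M^2 V_i H_i~,
\end{equation}
where overdots denote derivatives with respect to cosmic time. Up to a sign convention, $I$ is its Gibbons--Hawking--York action \cite{York:1972, Gibbons:1977}.

Consider $N \geq 1$ free, minimally coupled real scalar fields of mass $m > 0$. Their spatial averages $\Phi_j$ decouple from the other Fourier modes and satisfy
\begin{equation} \label{KG}
\frac{d}{dt}\left(V\dot\Phi_j\right) = -m^2 V\Phi_j~, \qquad \Pi_j = V\dot\Phi_j~, \qquad [\Phi_j, \Pi_k] = i\delta_{jk}~.
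\end{equation}
In any state of finite energy, they contribute the density and pressure
\begin{equation} \label{rho-phi}
\rho_\varphi = \frac12 \sum_j \left\langle \dot\Phi_j^2 + m^2\Phi_j^2 \right\rangle~, \qquad
p_\varphi = \frac12 \sum_j \left\langle \dot\Phi_j^2 - m^2\Phi_j^2 \right\rangle~,
\end{equation}
which need no regularization. From now on, $\rho_m$ and $p_m$ denote everything else, including the inhomogeneous modes and any mirror matter that gravitates in our space. We take the cancellation of vacuum energy as an assumption of the pair-universe framework. Of the remaining matter, we require only the dominant energy condition, $|p_m| \leq \rho_m$.

With $\rho = \rho_\varphi + \rho_m$ and $p = p_\varphi + p_m$, the semiclassical Friedmann equations are
\begin{equation} \label{Friedmann}
3M^2H^2 = \rho~, \qquad 2M^2\dot H = -(\rho + p)~.
\end{equation}
We consider solutions defined for all $t \geq 0$. Since $\rho_\varphi > 0$, the Hubble rate stays positive, and the energy condition gives
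\begin{equation} \label{monotone}
\dot H \leq 0~, \qquad \frac{d}{dt}\left(2M^2VH\right) = V(\rho - p) \geq 0~, \qquad \int_0^t V\,dt' = \int \frac{dV}{3H} \leq \frac{V(t)}{3H(t)}~.
\end{equation}

Let $S$ be the von Neumann entropy of the reduced state of the $N$ homogeneous modes at $t = 0$. When these modes and their mirror partners are jointly in a pure state, $S$ is their entanglement entropy. Our lower bounds increase with $S$, so any smaller quantity may be substituted for it. One choice is the entanglement of formation between these modes and the mirror universe. Another, by subadditivity, is the total entanglement entropy of a pure universe pair minus the entropy of all other visible degrees of freedom.

We first express $S$ as a constraint on the initial second moments. Operators written without a time argument refer to $t = 0$. Define
\begin{equation} \label{nu}
\nu_j^2 = \langle\Phi_j^2\rangle\langle\Pi_j^2\rangle - \frac14 \left\langle \Phi_j\Pi_j + \Pi_j\Phi_j \right\rangle^2 \geq \frac14~.
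\end{equation}
A linear canonical transformation makes the matrix of second moments equal to $\nu_j$ times the identity. The transformed oscillator has mean occupation number $\nu_j - 1/2$, and at fixed mean occupation the thermal state has the largest entropy. This standard argument (see, for example, \cite{Wolf:2006}) bounds the entropy of the $j$-th mode by $g(\nu_j)$, where
\begin{equation} \label{g}
g(\nu) = \left(\nu + \tfrac12\right)\ln\left(\nu + \tfrac12\right) - \left(\nu - \tfrac12\right)\ln\left(\nu - \tfrac12\right) = \int_{\nu - 1/2}^{\nu + 1/2} (1 + \ln z)\,dz~.
\end{equation}
The function $g$ is increasing and concave, with $1 + \ln(\nu - 1/2) \leq g(\nu) \leq 1 + \ln\nu$. Subadditivity and concavity give $S \leq Ng\big(\sum_j \nu_j/N\big)$, or
\begin{equation} \label{X}
\sum_j \nu_j \geq IX~, \qquad X \equiv \frac NI\, g^{-1}\!\left(\frac SN\right) \geq \frac NI\, e^{S/N - 1}~.
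\end{equation}
The parameter $X$ compares the entanglement of the pair with the action of the surface on which it is born. Without entanglement, $X = N/(2I)$, which is tiny for a semiclassical universe.

Next, we isolate the part of the stress tensor that \eqref{X} makes unavoidable. Let $u$ and $v$ be the real solutions of \eqref{KG} with $u(0) = 1$, $\dot u(0) = 0$, $v(0) = 0$ and $\dot v(0) = 1/V_i$. Introduce
\begin{equation}
Q_j = \Phi_j - c_j\Pi_j~, \qquad c_j = \frac{\langle \Phi_j\Pi_j + \Pi_j\Phi_j \rangle}{2\langle\Pi_j^2\rangle}~.
\end{equation}
Then $\langle Q_j\Pi_j + \Pi_jQ_j\rangle = 0$ and $\langle Q_j^2\rangle = \nu_j^2/\langle\Pi_j^2\rangle$. The Heisenberg operators are $\Phi_j(t) = Q_j u + \Pi_j(v + c_ju)$, and the cross terms drop out of \eqref{rho-phi}. Hence $\rho_\varphi$ and $p_\varphi$ are exactly those of the $N + 1$ real classical fields
\begin{equation} \label{x}
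x(t) = b\,u(t)~, \qquad y_j(t) = \langle\Pi_j^2\rangle^{1/2}\left[v(t) + c_ju(t)\right]~, \qquad b^2 \equiv \sum_j \frac{\nu_j^2}{\langle\Pi_j^2\rangle}~.
\end{equation}
Each of them has a conserved stress tensor obeying the dominant energy condition. We call
\begin{equation} \label{Ent}
\rho_{\rm Ent} = \frac12\left(\dot x^2 + m^2x^2\right) \leq \rho_\varphi~, \qquad p_{\rm Ent} = \frac12\left(\dot x^2 - m^2x^2\right)
\end{equation}
the entanglement energy density and pressure. The essential property of $x$ is that it always starts from rest.

Gravity now bounds its amplitude from below. At $t = 0$, the kinetic energy density cannot exceed $3M^2H_i^2$, so that
\begin{equation} \label{kinetic}
\sum_j \langle\Pi_j^2\rangle \leq 6M^2V_i^2H_i^2 = \frac{2I^2}{3M^2}~.
\end{equation}
By the Cauchy--Schwarz inequality, $b^2 \geq \big(\sum_j\nu_j\big)^2/\sum_j\langle\Pi_j^2\rangle \geq 3M^2X^2/2$. We therefore obtain
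\begin{equation} \label{C}
n \equiv \frac{b^2}{4M^2} \geq \frac38\,X^2~, \qquad C \equiv \frac{\rho_{\rm Ent}(0)}{3M^2} = \frac23\,nm^2 \geq \frac14\,m^2X^2~.
\end{equation}

To see that $C$ plays the same role as in \eqref{Hubble}, note that $\dot\rho_{\rm Ent} = -3H\dot x^2 \leq 0$, and so $|x| \leq b$ at all times. Integrating \eqref{KG} and using the last relation in \eqref{monotone} gives $|\dot x| \leq m^2b/(3H)$. It follows that
\begin{equation} \label{DE}
1 - \frac Cn\int_0^t\frac{dt'}{H} \leq \frac{\rho_{\rm Ent}}{3M^2C} \leq 1~, \qquad\qquad
0 \leq \frac{\rho_{\rm Ent} + p_{\rm Ent}}{3M^2C} \leq \frac{C}{3nH^2}~.
\end{equation}
Equations \eqref{C} and \eqref{DE} are our first result. They show that entanglement supplies a component which acts as a cosmological constant, with relative corrections controlled by $1/n \leq 8/(3X^2)$.

We now prove that this component accelerates the expansion, whatever the other matter and the fields $y_j$ may do. Introduce the weight
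\begin{equation} \label{q}
q(t) = \min\left(1, \frac{C}{H^2}\right)~,
\end{equation}
which is nondecreasing in time. The equation of motion gives the virial identity
\begin{equation} \label{virial}
\frac{d}{dt}\left(Vx\dot x\right) = V\left(\dot x^2 - m^2x^2\right)~.
\end{equation}
The last term can be bounded in two ways. First, $m^2x^2 \leq \rho - p$, because every other component contributes a nonnegative amount to $\rho - p$. Second, $m^2x^2 \leq m^2b^2 = 6M^2C$. Combining these bounds with \eqref{monotone} and $\dot x(0) = 0$, we find
\begin{equation} \label{speed}
-Vx\dot x \leq \int_0^t Vm^2x^2\,dt' \leq \min\left(2M^2VH,\; \frac{2M^2VC}{H}\right) = 2M^2VHq~.
\end{equation}
Thus $x^2$ decreases by at most $4M^2q$ per e-fold of expansion.

Suppose that $n > 1/2$, so that $H_i^2 \geq C > m^2/3$, and let $t_*$ be the first time at which $H = m/\sqrt3$. At that time, $m^2x^2/2 \leq 3M^2H^2$ gives $x^2 \leq 2M^2$. Integrating \eqref{speed}, we obtain
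\begin{equation} \label{efolds}
\int_0^{t_*} qH\,dt \geq \frac{b^2 - 2M^2}{4M^2} = n - \frac12~.
\end{equation}
Over the same interval, the decrease of the Hubble rate satisfies
\begin{equation} \label{drop}
-\int_0^{t_*} q\,\frac{\dot H}{H}\,dt \leq \int_{m/\sqrt3}^{\sqrt C}\frac{dH}{H} + \int_{\sqrt C}^\infty \frac{C\,dH}{H^3} = \frac12\ln 2n + \frac12~.
\end{equation}
Since $\ddot a/\dot a = H + \dot H/H$, subtraction gives
\begin{equation} \label{main}
\int_0^{t_*} q\,\frac{\ddot a}{\dot a}\,dt \geq n - 1 - \frac12\ln 2n~.
\end{equation}
If $H$ never falls to $m/\sqrt3$, then $\dot a = aH$ grows without bound and the integral, taken to infinity, diverges.

The weight $q$ is nondecreasing and $q(t_*) = 1$. By the second mean value theorem, the left side of \eqref{main} therefore equals $\ln[\dot a(t_2)/\dot a(t_1)]$ with $t_2 = t_*$ and some $t_1 \leq t_*$. The right side increases with $n$. Using \eqref{C}, we arrive at our main result: {\it in every state with $X \geq 1.2$, for every mass $m$ and any other matter obeying the dominant energy condition, there are times $t_1 \leq t_2$ such that}
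\begin{equation} \label{theorem}
\ln\frac{\dot a(t_2)}{\dot a(t_1)} \geq \frac38\,X^2 - 1 - \frac12\ln\left(\frac34\,X^2\right)~.
\end{equation}
The right side is positive for $X \geq 2.1$. For a single field, acceleration is consequently unavoidable once
\begin{equation} \label{threshold}
S \geq \ln I + 2~.
\end{equation}
The weighted form \eqref{main} also locates the acceleration. An earlier inflationary stage with $H \gg \sqrt C$ contributes at most $C/H^2$ per e-fold, so the bound concerns the epoch at which the entanglement energy becomes important.

To establish that these estimates are optimal, we construct a family of solutions. Let the other matter be dust, with initial density fraction $\Omega_i > 0$. Put each mode in the same centered Gaussian state with $\nu_j = g^{-1}(S/N)$ and $c_j = 0$. This state has total entropy $S$ and is obtained by tracing the mirror out of a product of two-mode squeezed states. Choose its width so that the left side of \eqref{kinetic} is a fraction $f$ of the right side. Then
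\begin{equation} \label{family}
b^2 = \frac{3M^2X^2}{2f}~, \qquad C = \frac{m^2X^2}{4f}~, \qquad f + \Omega_i + \frac{C}{H_i^2} = 1~,
\end{equation}
and the $y_j$ combine into one field $y$, with $y(0) = 0$ and $\dot y(0) = \sqrt{6f}\,MH_i$.

The dust ensures that $H^2 \geq \Omega_iH_i^2V_i/V$, which integrates to $V \geq V_i\big(1 + \frac32\sqrt{\Omega_i}\,H_it\big)^2$. Until $y$ reaches its first maximum we have $\dot y \leq \dot y(0)V_i/V$. Afterwards $|y|$ cannot exceed that maximum, because its energy density does not increase. Hence $|y| \leq 2\dot y(0)/(3\sqrt{\Omega_i}\,H_i)$, and the vector $\boldsymbol\phi = (x, y)$ obeys
\begin{equation} \label{sigma}
|\boldsymbol\phi|^2 \leq \sigma^2 \equiv M^2\left(\frac{3X^2}{2f} + \frac{8f}{3\Omega_i}\right)~, \qquad
\left|\dot{\boldsymbol\phi} - \frac{V_i}{V}\,\dot{\boldsymbol\phi}(0)\right| \leq \frac{m^2\sigma}{3H}~.
\end{equation}
The second inequality follows from \eqref{KG} and \eqref{monotone}, as before.

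Now let $X \to \infty$ with $f$, $\Omega_i$ and $H_i$ fixed, so that $C$ is fixed and $m \propto 1/X$. On any bounded time interval, Eqs. \eqref{DE} and \eqref{sigma} reduce the Friedmann equation to
\begin{equation} \label{limit}
H^2 = H_i^2\left(\Omega_i\,\frac{a_i^3}{a^3} + f\,\frac{a_i^6}{a^6}\right) + \frac{m^2X^2}{4f}~.
\end{equation}
This is Eq. \eqref{Hubble} with a rapidly decaying kinetic term, and its constant is now determined by the initial state. Since $f$ can be arbitrarily close to one, the coefficient $1/4$ in \eqref{C} cannot be increased.

For the coefficient in \eqref{theorem}, we need an upper bound on the acceleration within this family. Set $s = \boldsymbol\phi\cdot\dot{\boldsymbol\phi}$ and $Y = s + 2M^2H$. The virial identity reads $\dot s + 3Hs = 2p_\varphi$, and for dust $p = p_\varphi$. Together with \eqref{Friedmann} and $|s| \leq \rho_\varphi/m$, this gives
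\begin{equation} \label{Y}
\dot Y + 3HY = -2M^2\dot H~, \qquad 0 < \frac YH \leq 2M^2 + \frac{3M^2H}{m}~,
\end{equation}
where positivity follows from $Y(0) > 0$ and $\dot H \leq 0$. Take any $t_1 < t_2$ and write $L = \ln(H_1/H_2) \geq 0$. Dividing the first relation by $3H$ and integrating by parts, we find
\begin{equation}
\int_{t_1}^{t_2} Y\,dt = \frac{Y_1}{3H_1} - \frac{Y_2}{3H_2} + \frac13\int_{H_2}^{H_1}\frac YH\,\frac{dH}{H} + \frac23M^2L
\leq M^2\left(\frac23 + \frac{2H_i}{m} + \frac43L\right)~.
\end{equation}
Moreover, $d|\boldsymbol\phi|^2/dt = 2Y - 4M^2H$, so that $4M^2\ln(a_2/a_1) \leq \sigma^2 + 2\int_{t_1}^{t_2} Y\,dt$. Subtracting $L$ from $\ln(a_2/a_1)$, we obtain
\begin{equation} \label{upper}
\ln\frac{\dot a(t_2)}{\dot a(t_1)} \leq \frac{\sigma^2}{4M^2} + \frac13 + \frac{H_i}{m} = \frac{3X^2}{8f} + O(X)~,
\end{equation}
where the last form refers to the limit taken above. Letting $f \to 1$ afterwards shows that the coefficient $3/8$ is also optimal.

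The same family shows that weak entanglement forces no acceleration at all. Let $X \leq 10^{-3}$ and $m \leq 3H_i$, and choose $f = X$. Then \eqref{family} gives $\Omega_i > 0.99$, and \eqref{sigma} gives $\sigma^2 < 5M^2X$. As long as $H \geq m/3$, we have
\begin{equation}
m^2\sigma^2 \leq 15X\rho~, \qquad \left(\frac{m^2\sigma}{3H}\right)^2 \leq 15X\rho~, \qquad \frac{V_i^2}{V^2}\,|\dot{\boldsymbol\phi}(0)|^2 \leq \frac{2X\rho_m}{\Omega_i} \leq 3X\rho~,
\end{equation}
and therefore $\rho_\varphi \leq 26X\rho$. For $H \leq m/3$, consider $E = V(\rho_\varphi + \frac32Hs)$, which lies between $\frac12V\rho_\varphi$ and $\frac32V\rho_\varphi$. It satisfies
\begin{equation}
\dot E = \frac32\,\dot HVs \leq \frac{3|\dot H|}{m}\,E~.
\end{equation}
Thus $E$ grows by at most a factor $e$, and $V\rho_\varphi$ by at most $3e$, while $V\rho_m$ is constant. We conclude that $\rho_\varphi < 0.22\,\rho_m$ at all times. Then $\rho + 3p \geq \rho_m - 2\rho_\varphi > 0$, and the expansion decelerates forever. For a single field and $I \geq 10^3$, the lower bound on $g$ shows that $X \leq 10^{-3}$ whenever $S \leq \ln I - 7$. The threshold \eqref{threshold} is therefore optimal up to an additive constant.

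The coupling to curvature matters here. For the conformally coupled field used as a toy model in \cite{Source}, the homogeneous mode has $\rho_\varphi = \frac12\langle(\dot\Phi + H\Phi)^2 + m^2\Phi^2\rangle$ and $\rho_\varphi - 3p_\varphi = m^2\langle\Phi^2\rangle$. Hence
\begin{equation}
\rho_\varphi + 3p_\varphi = \left\langle(\dot\Phi + H\Phi)^2\right\rangle \geq 0~,
\end{equation}
and no amount of entanglement in that mode produces acceleration.

One may ask whether the effect is an artifact of sourcing gravity by expectation values. For $N \gg 1$, the Gaussian states above have relative energy fluctuations of order $N^{-1/2}$, but for one field the fluctuations are large. We therefore consider a second description, in which a single homogeneous mode decoheres into classical histories. The initial values of $\Phi$ and $\Pi$ may have any joint distribution whose marginals are given by the Born rule. Each history obeys \eqref{Friedmann} with its own matter, has initial volume $V_i$ and starts with a positive expansion rate not exceeding $H_i$.

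The constraint \eqref{kinetic} now holds in each history, so the reduced density matrix is supported on $|\Pi| \leq P \equiv \sqrt{2/3}\,I/M$. Denote its largest eigenvalue by $e^{-S_\infty}$, where $S_\infty$ is the min-entropy. The density matrix is bounded by $e^{-S_\infty}$ times the projector on this momentum interval, and the diagonal of the projector in the $\Phi$ representation is $P/\pi$. For any $n > 0$, it follows that
\begin{equation} \label{prob}
{\rm Prob}\left(\Phi^2 < 4M^2n\right) \leq \frac4\pi\sqrt{\frac{2n}{3}}\; I\,e^{-S_\infty}~.
\end{equation}
Estimates of this kind are a quantum counterpart of the phase-space arguments for inflation \cite{Kofman:2002}.

The dynamics of the remaining histories can be controlled for any smooth even potential $U$ that satisfies $0 < \Phi U' \leq 2\gamma U$ at $\Phi \neq 0$, with a constant $\gamma$. This class includes monomial and plateau potentials, and the massive field has $\gamma = 1$. Take a history with $\Phi(0) = b = 2M\sqrt n$, where $n \geq 2$, and suppose first that $\dot\Phi(0) \leq 0$. Define $3M^2C = U(b)$ and $3M^2H_*^2 = U(\sqrt2M)$. Until the time $t_0$ at which it reaches $\sqrt2M$, the field decreases and $H \geq H_*$. If it never reaches this value, $\dot a$ grows without bound. The derivation of \eqref{speed}, with $m^2x^2$ replaced by $\Phi U' \leq 2\gamma U$, now gives
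\begin{equation} \label{speed-U}
-\Phi\dot\Phi \leq b\,|\dot\Phi(0)|\,\frac{V_i}{V} + 2\gamma M^2Hq~.
\end{equation}
Since $|\dot\Phi(0)| \leq \sqrt6\,MH(0)$ and $VH$ is nondecreasing, the new term is controlled by
\begin{equation}
|\dot\Phi(0)|\int_0^{t_0}\frac{V_i}{V}\,dt \leq \sqrt6\,M\int_{V_i}^\infty \min\left(1, \frac{H_iV_i}{H_*V}\right)\frac{dV}{3V} = \sqrt{\frac23}\,M\left(1 + \ln\frac{H_i}{H_*}\right)~.
\end{equation}
The condition on $U$ also implies $C/H_*^2 \leq (2n)^\gamma$. Repeating the steps \eqref{efolds} and \eqref{drop}, we obtain
\begin{equation} \label{branch}
\int_0^{t_0} q\,\frac{\ddot a}{\dot a}\,dt \geq \frac1\gamma\left[n - \frac12 - \sqrt{\frac{2n}{3}}\left(1 + \ln\frac{H_i}{H_*}\right)\right] - \frac12 - \frac\gamma2\ln 2n~.
\end{equation}
Where the right side is positive it increases with $n$, and by the mean value theorem it again bounds the growth of $\ln\dot a$ from below. A field that initially moves outward either never stops, in which case $H \geq \sqrt C$ forever, or comes to rest at a larger amplitude, from which the same estimate applies. Negative initial values are covered by symmetry. Thus, apart from a set of histories with probability \eqref{prob}, $\ln\dot a$ grows by at least the right side of \eqref{branch}. For fixed $n$, $I$ and $H_i$, the exceptional probability falls exponentially with the min-entropy.

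The entanglement required is modest. For a universe born with $H_i = 10^{-5}M$ and $V_i = H_i^{-3}$, we have $I = 3\times10^{10}$, and \eqref{threshold} is satisfied by 38 bits. The mass does not affect this threshold, but it sets the epoch of acceleration. If $\rho_{\rm Ent}$ is to be the present dark energy, then $C \approx \Omega_{\rm DE}H_0^2$, and \eqref{C} requires $m \approx H_0/\sqrt n$.

A mass-independent observational consequence follows in the slow-roll regime. Unlike the inequalities above, it holds only to leading order in $1/n$. Suppose that the homogeneous modes make up the dark energy and that their initial kinetic energy has redshifted away. They then act as one thawing field, with a frozen amplitude $\phi_0$ that is at least $b$ to this order. Scherrer and Sen \cite{Scherrer:2007} showed that such a field has the equation of state
\begin{equation}
1 + \omega_{\rm DE} \simeq \frac{\lambda^2}{3}\left[\frac{1}{\sqrt{\Omega_{\rm DE}}} - \left(\frac{1}{\Omega_{\rm DE}} - 1\right)\tanh^{-1}\sqrt{\Omega_{\rm DE}}\right]^2~,
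\end{equation}
where $\lambda = MU'/U$ is evaluated at $\phi_0$. In our case $\lambda^2 = 4M^2/\phi_0^2 \leq 8/(3X^2)$. For $\Omega_{\rm DE} = 0.69$, this gives
\begin{equation} \label{omega}
0 \leq 1 + \omega_{\rm DE} \lesssim \frac{0.40}{X^2} \leq 3\,e^{-2(S - \ln I)}~,
\end{equation}
with the last form written for $N = 1$. The allowed deviation from $-1$ is about $0.05$ at the threshold \eqref{threshold}, and it shrinks by a factor $e^2$ for each further unit of entropy.


In conclusion, we have derived dark energy from entanglement with a mirror universe within the semiclassical Friedmann equations. The entanglement entropy and the action of the initial surface bound both the dark energy density \eqref{C} and the amount of acceleration \eqref{theorem}. The bounds hold for every quantum state, and the same pair of quantities determines, up to a constant, the threshold below which acceleration can be avoided. In the limit \eqref{limit}, the integration constant is fixed by initial data, and the event horizon arises as a consequence.

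The scope of this result should be kept in mind. We have assumed a compact homogeneous geometry, the cancellation of vacuum energy and a minimally coupled scalar whose potential is valid at Planckian amplitudes. We have not predicted the numerical value of the dark energy, which depends on $m$ and $S$ and requires an extremely light field. Entanglement is also sufficient rather than necessary, since an unentangled state with a large displacement can produce the same expansion. Its effect is to remove the freedom to choose a state that does not accelerate.

The mechanism can be tested observationally. By \eqref{omega}, a measured departure of $\omega_{\rm DE}$ from $-1$ would place an upper limit on $S - \ln I$, and hence on the entanglement of this mode with the mirror sector. The homogeneous modes also satisfy $\rho_\varphi + p_\varphi \geq 0$ exactly. If the phantom phase suggested by fits to the DESI data \cite{DESI:2025} is confirmed, they will be excluded as the sole source of dark energy.



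\end{document}
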